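# A Short Proof of the Soul Conjecture for Alexandrov Spaces of Dimension 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Rong and Wang: the Sharafutdinov retraction of a complete non-compact Alexandrov $4$-space of non-negative curvature is a submetry, and the soul is a point if the curvature is positive on an open set. The proof needs no classification of spaces of directions, and it allows the space to have boundary.

## 0. Introduction

This paper gives a short proof of the four-dimensional Soul Conjecture in Alexandrov geometry, first proved by Rong and Wang ([RW]).

The conjecture is modeled on the following result of Cheeger–Gromoll, Sharafutdinov and Perel'man.

**Theorem 0.1** ([CG], [Sh], [Per1]). *A complete non-compact Riemannian manifold of non-negative sectional curvature admits a $1$-Lipschitz deformation retraction onto a closed totally convex submanifold, its soul. The retraction is a Riemannian submersion. If the curvature is positive on a non-empty open set, then the soul is a point.*

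In [Per2], Perel'man constructed a soul $S$ and a Sharafutdinov retraction $\pi:X\to S$ for every complete non-compact Alexandrov space $X$ of non-negative curvature. In this setting Riemannian submersions are replaced by *submetries*, the maps $P$ with $P(B_r(x))=B_r(P(x))$ for all closed balls.

**Conjecture 0.2** (cf. [Per1], [LR]). The retraction $\pi$ is a submetry. If the curvature of $X$ is positive on a non-empty open set, then $S$ is a point.

For $X$ without boundary, this is known in the following cases:

(0.3.1) ([SY]) $S$ has dimension $1$ or codimension $1$.

(0.3.2) ([Li]) $S$ has codimension $2$, and all iterated spaces of directions of $X$ are spheres.

(0.3.3) ([RW]) $\dim X=4$.

(0.3.4) ([LR]) At some regular point of $S$, every normal direction is tangent to a ray.

An extension of Perel'man's theorem to all dimensions was announced in the preprint [CDM], but the later paper [LR] lists both parts of the conjecture as open. We prove (0.3.3), with no assumption on the boundary and without using any of these results.

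**Theorem A.** *Let $X$ be a complete non-compact $4$-dimensional Alexandrov space of curvature $\ge0$, with soul $S$.*

(A1) *The Sharafutdinov retraction $\pi:X\to S$ is a submetry.*

(A2) *If some non-empty open subset of $X$ has curvature $\ge\kappa>0$, then $S$ is a point.*

The essential case is $\dim S=2$. The outline we follow is due to Li ([Li]) and is also that of [RW]. Let $\mathcal F$ be the union of the rays from $S$ along which the Busemann function decreases at unit rate. Flat strips show that $\pi|_{\mathcal F}$ is a submetry. If $\mathcal F\ne X$, one shows that the distance to a suitable union of these rays is concave. Its gradient flow then pushes a cross section of that union through any given point.

Under the hypothesis of (0.3.2), and for $X$ simply connected, the cross section is a copy of $S$. In general it branches over $S$, and most of [RW] is devoted to the consequences. That paper proves concavity through a case-by-case description of spaces of directions, based on finite quotients of joins. It defines the flow after passing to a ramified cover of $X$ and showing that the cross section is a two-sided Alexandrov sphere. Finally it lifts the projected flow through the branch points.

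The next two theorems replace these steps. Let $S_0$ be the set of regular points of $S$. By a *generic cover* of $S$ we mean a submetry $P:Z\to S$ with finite fibers, from a compact metric space, which is an $l$-sheeted locally isometric covering over some open set containing $S_0$.

**Theorem 0.4.** *Suppose that $\dim S=2$ and $\mathcal F\neq X$. There is a non-empty closed set $W\subset\mathcal F$ with the following properties.*

(0.4.1) *The function $d(\cdot,W)$ is concave along geodesics in $X\setminus W$.*

(0.4.2) *For each $x\in X\setminus W$ there are a generic cover $P:Z\to S$ and a $1$-Lipschitz map $H:Z\times[0,T]\to X$ such that $\pi\circ H_0=P$ and $x\in H_T(Z)$.*

**Theorem 0.5.** *Let $S$ be a compact orientable Alexandrov surface without boundary, and let $P:Z\to S$ be a generic cover. If $\Phi:Z\times[0,T]\to S$ is $1$-Lipschitz and $\Phi_0=P$, then $\Phi_t=P$ for all $t$.*

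Three observations let us avoid examining any branch point.

First, $W$ is a finite-sheeted set over $S\times[0,\infty)$, and the squared distance from a point to its fibers extends to a semiconcave function on $S\times\mathbb R$. Over a regular point, the pigeonhole principle then gives an inequality between distances (Lemma 3.1). That inequality passes to singular points by continuity, and it implies (0.4.1).

Second, we run the flow in the completion of $X\setminus W$. It then does not matter whether $W$ is two-sided.

Third, Theorem 0.5 follows from the area formula, for which the branch points are negligible. The argument adapts the familiar equality case of the volume–degree inequality for $1$-Lipschitz maps (cf. [BCG]).

The paper is arranged as follows.

In Section 1, we collect the standard tools.

In Section 2, we construct the flat strips and the set $W$.

In Sections 3 and 4, we prove (0.4.1) and (0.4.2).

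In Section 5, we prove Theorem 0.5 and Theorem A.

We use the following notation. Geodesics are minimal, and products carry the usual product metric.

- $\operatorname{Alex}(0)$: the complete finite-dimensional Alexandrov spaces of curvature $\geq0$, possibly with boundary.
- $|xy|$, $|xA|$: distances; $[xy]$: a geodesic; $\#A$: the cardinality of $A$.
- $\Sigma_yY$, $T_yY$: the space of directions and the tangent cone. The point $y$ is *regular* if $T_yY$ is a Euclidean space.
- $\log_yz\in T_yY$: the vector of length $|yz|$ tangent to a chosen $[yz]$.
- $\langle u,w\rangle=|u||w|\cos\angle(u,w)$.
- A locally Lipschitz function $\psi$ is *$2$-concave* if $\psi(\sigma(s))-s^2$ is concave for every unit-speed geodesic $\sigma$. In $\operatorname{Alex}(0)$ the squared distance from a point is $2$-concave.

## 1. Preliminaries

We use the basic theory in [BGP] and [BBI] freely: the globalization and splitting theorems, the first variation formula, non-branching of geodesics, and the density of regular points. An Alexandrov surface without boundary is a topological surface. Its non-regular points form a countable set, and none of them is interior to a geodesic.

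### a. Gradient flows and the gradient exponential map

**Theorem 1.1** ([Pet, §§2.1, 3.1]; see also [AKP]). *Let $Y\in\operatorname{Alex}(0)$.*

(1.1.1) *Let $h:Y\to\mathbb R$ be $1$-Lipschitz and concave along geodesics. Its gradient flow $\Psi_t$ is defined for all $t\geq0$, and for $t\ge s\ge0$,*
$$|\Psi_t(y)\Psi_s(z)|^2\le |yz|^2+2(t-s)\bigl(h(y)-h(z)\bigr)+(t-s)^2 .$$

(1.1.2) *For $y\in Y$ there is a $1$-Lipschitz map $\operatorname{gexp}_y:T_yY\to Y$ with $\operatorname{gexp}_y(\log_yz)=z$ for every $[yz]$. In particular, $\log_y$ does not decrease distances.*

(1.1.3) *If $\partial Y=\emptyset$ and $\psi$ is $2$-concave, then $\psi(\operatorname{gexp}_yw)\le\psi(y)+d_y\psi(w)+|w|^2$.*

**Lemma 1.2.** *Let $Y\in\operatorname{Alex}(0)$ have no boundary, and let $\psi$ be $2$-concave with $\mu=\inf\psi>-\infty$. Then*
$$d_y\psi(\xi)\ge-2\sqrt{\psi(y)-\mu}\qquad\text{for all }\xi\in\Sigma_yY,$$
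*and $\sqrt{\psi-\mu}$ is $1$-Lipschitz.*

*Proof.* By (1.1.3), $\mu\le\psi(y)+t\,d_y\psi(\xi)+t^2$ for all $t\ge0$. Minimizing in $t$ gives the inequality. Hence, for $\epsilon>0$, the function $\sqrt{\psi-\mu+\epsilon}$ has right derivative $\ge-1$ along every unit-speed geodesic, and so is $1$-Lipschitz. Let $\epsilon\to0$. ∎

### b. Submetries over regular points

Let $P:Y\to M$ be $1$-Lipschitz, let $Z\subset Y$, and write $Z_a=Z\cap P^{-1}(a)$. Then $P|_Z:Z\to M$ is a submetry exactly when, for all $z\in Z$ and $a\in M$, there is $z'\in Z_a$ with $|zz'|=|P(z)a|$. We call $z'$ a *partner* of $z$ over $a$. Every $[zz']$ is then a *lift* of a geodesic of $M$, meaning that $P$ maps it isometrically onto that geodesic.

**Lemma 1.3.** *Let $Y,M\in\operatorname{Alex}(0)$, let $P:Y\to M$ be $1$-Lipschitz, and let $P|_Z$ be a submetry. Let $a\in M$ be regular.*

(1.3.1) *A geodesic starting at $a$ has at most one lift to $Y$ starting at a given $z\in Z_a$.*

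(1.3.2) *If $\#Z_a=l<\infty$, then every fiber of $P|_Z$ has at most $l$ points, and every fiber over a regular point has exactly $l$. Over a small open ball about $a$, the set $Z$ is a disjoint union of $l$ relatively open sets, each mapped isometrically onto the ball.*

*Proof.* (1.3.1) Let $\epsilon>0$. Since $a$ is regular, some $[aa']$ makes an angle $>\pi-\epsilon$ with the given geodesic. After shortening, it is the only geodesic from $a$ to $a'$. A geodesic from $z$ to a partner $z'$ over $a'$ is then a lift of it.

Since $P$ is $1$-Lipschitz, comparison angles between lifts are at least those between their images. So every lift of the given geodesic makes an angle $>\pi-\epsilon$ with $[zz']$. The three angles between three directions sum to at most $2\pi$. Thus two such lifts make an angle $<2\epsilon$, and as $\epsilon$ is arbitrary, they coincide.

(1.3.2) Suppose first that $[aa']$ is unique. By (1.3.1), distinct points of $Z_{a'}$ have distinct partners in $Z_a$, so $\#Z_{a'}\le l$. Such points $a'$ are dense. Moreover, finitely many distinct points of any fiber have distinct partners in all nearby fibers. Hence the bound holds for every fiber. Exchanging two regular points gives equality over them.

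Let $Z_a=\{z_1,\dots,z_l\}$, with mutual distances $>4r$. For $|aa'|<r$, choose a partner $s_i(a')$ of $z_i$ over $a'$. These $l$ points are distinct, so they exhaust $Z_{a'}$. If also $|aa''|<r$, a partner of $s_i(a')$ over $a''$ lies within $3r$ of $z_i$, so it is $s_i(a'')$. Thus each $s_i$ preserves distances, and the images of the $s_i$ are the required sets. ∎

### c. The Busemann function and the retraction

Let $X$ be as in Theorem A, and fix $o\in X$. We recall the construction in [Per2] (cf. [Li, §1.1]). The Busemann function
$$f(x)=\lim_{r\to\infty}\bigl(|x\,\partial B_r(o)|-r\bigr)$$
is concave and $1$-Lipschitz, and it has a compact maximum set. The soul $S$ is a compact convex subset of that set, with $\partial S=\emptyset$ and $\dim S<\dim X$. The map $\pi$ sends a point to the end of its $f$-gradient curve and then retracts the maximum set onto $S$. It is a $1$-Lipschitz retraction, and it is constant on $f$-gradient curves.

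Put
$$b=\max f-f,\qquad \hat S=S\times[0,\infty),\qquad \Pi=(\pi,b):X\to\hat S .$$
A *$b$-ray* is a unit-speed curve $\gamma:[0,\infty)\to X$ with $b(\gamma(t))=b(\gamma(0))+t$. It is minimal because $b$ is $1$-Lipschitz.

**Lemma 1.4.** *A $b$-ray starts at every point of $X$. The map $\Pi$ is $1$-Lipschitz, and $\Pi(p)=(p,0)$ for $p\in S$.*

*Proof.* Any limit, as $r\to\infty$, of shortest geodesics from $x$ to $\partial B_r(o)$ is a $b$-ray. Let $\phi_t$ be the gradient flow of $f$, and suppose that $t=f(y)-f(x)\ge0$. By (1.1.1),
$$|\pi(x)\pi(y)|^2\le|\phi_t(x)\,y|^2\le|xy|^2-t^2 .$$
So $\Pi$ is $1$-Lipschitz. The last assertion is clear. ∎

**Remark 1.5.** From now on we use only Lemma 1.4 and the fact that $S$ is a closed convex subset without boundary. These properties pass to covers.

Indeed, pull back a connected covering $\tilde S\to S$ by $\pi$. This gives a covering $\tilde X\to X$, connected because $\pi$ is a retraction, and $\tilde X\in\operatorname{Alex}(0)$. The $b$-rays lift. The lift $\tilde\Pi=(\tilde\pi,\tilde b)$ does not increase lengths, so it is $1$-Lipschitz. The natural map $\tilde S\to\tilde X$ is $1$-Lipschitz with left inverse $\tilde\pi$, so it is an isometric embedding.

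Both covering projections are submetries. Hence $\pi$ is a submetry if $\tilde\pi$ is.

## 2. Flat Strips and the Construction of $W$

The facts on strips in this section are essentially known. Flat strips are due to Shioya and Yamaguchi ([SY]), and Lemma 2.2 corresponds to (0.3.4). The isometric transport and the use of a $\frac\pi2$-dense triple go back to [Li]. We include proofs, which the gradient exponential map makes short.

For $p\in S$, let $A_p\subset\Sigma_pX$ be the set of directions of $b$-rays from $p$, and let $\gamma_v$ be the ray with direction $v\in A_p$. The set $\mathcal F$ is the union of these rays. A geodesic along which $b$ increases at unit rate extends to a $b$-ray, by Lemma 1.4. Hence $\mathcal F$ is the closed set
$$\mathcal F=\{x\in X:\ b(x)\geq|xS|\}.\tag{2.1}$$

**Lemma 2.1.** *Let $p\in S$.*

(2.1.1) *The set $A_p$ is closed, and every direction at $p$ is at distance $\le\frac\pi2$ from it. Each $v\in A_p$ is orthogonal to all of $\Sigma_pS$.*

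(2.1.2) *Let $v\in A_p$, and let $c:[0,L]\to S$ be a unit-speed geodesic from $p$ with direction $\xi$. On a Euclidean quadrant in $T_pX$ spanned by $\xi$ and $v$, put*
$$E(s,t)=\operatorname{gexp}_p(s\xi+tv),\qquad 0\le s\le L,\quad t\ge0 .$$
*Then $\Pi(E(s,t))=(c(s),t)$, the map $E$ is an isometric embedding, and each $E(s,\cdot)$ is a $b$-ray from $c(s)$. In particular, $\pi|_{\mathcal F}$ is a submetry.*

*Proof.* (2.1.1) On $\{b\le1\}$, the distance to $K=\{b\ge1\}$ equals $1-b$. So $A_p$ is the closed set of directions of shortest geodesics from $p$ to $K$. The distance to $K$ is maximal at $p$, and the first variation formula gives the $\frac\pi2$-density.

On $S$, the $2$-concave function $q\mapsto|\gamma_v(t)q|^2$ attains its minimum $t^2$ at $p$. Lemma 1.2 gives $|\gamma_v(t)q|^2\le t^2+|pq|^2$. The reverse inequality holds because $\Pi$ is $1$-Lipschitz, which forces $\Pi(\gamma_v(t))=(p,t)$. This proves the orthogonality.

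(2.1.2) By (1.1.2), as $R\to\infty$,
$$b(E(s,t))\ge R-|E(s,t)\gamma_v(R)|\ge R-\sqrt{s^2+(R-t)^2}\longrightarrow t .$$
Also $|E(s,t)\,c(s)|\le t$. Since $\Pi$ is $1$-Lipschitz, these two inequalities force $\Pi(E(s,t))=(c(s),t)$. Thus $E$ and $\Pi$ are $1$-Lipschitz maps whose composition preserves distances. The remaining assertions follow. ∎

For $p\in S_0$, the splitting theorem gives $T_pX=T_pS\times C(\Gamma_p)$, where $C(\Gamma_p)$ is the cone over the space $\Gamma_p$ of normal directions. By (2.1.1), $A_p$ is a closed $\frac\pi2$-dense subset of $\Gamma_p$.

**Lemma 2.2.** *If $A_p=\Gamma_p$ for some $p\in S_0$, then $\mathcal F=X$.*

*Proof.* Given $x\in X$, write $\log_px=(u,tv)$ with $t\ge0$ and $v\in A_p$. As above,
$$b(x)\ge R-\sqrt{|u|^2+(R-t)^2}\longrightarrow t .$$
The function $\psi(q)=|xq|^2$ on $S$ satisfies $d_p\psi\le-2\langle u,\cdot\rangle$. By Lemma 1.2, $|u|^2\le|xp|^2-|xS|^2$, that is, $|xS|\le t$. Now apply (2.1). ∎

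*From here to the end of Section 4, we assume that $\dim S=2$ and $\mathcal F\ne X$.* For $p\in S_0$, the space $\Gamma_p$ is then a circle of length $\le2\pi$ or an arc of length $\le\pi$, and $A_p\ne\Gamma_p$.

For $p,q\in S_0$ and $[pq]\subset S$, use (2.1.2) to define $\tau_{[pq]}:A_p\to A_q$ by
$$\gamma_{\tau_{[pq]}(v)}(t)=\operatorname{gexp}_p(\log_pq,\ tv).$$

**Lemma 2.3.** *The map $\tau_{[pq]}$ is an isometry from $A_p$ onto $A_q$.*

*Proof.* Write $\tau=\tau_{[pq]}$. By (1.1.2),
$$|\gamma_{\tau v}(t)\gamma_{\tau w}(t)|\le2t\sin\tfrac12\angle(v,w).$$
Letting $t\to0$ shows that $\tau$ is $1$-Lipschitz. The same holds for the map $\tau'$ defined by the reversed geodesic $[qp]$.

The strips give two $\pi$-lifts of $[qp]$ starting at $\gamma_{\tau v}(t)$. One ends at $\gamma_v(t)$ and the other at $\gamma_{\tau'\tau v}(t)$. By (1.3.1), applied to $\pi|_{\mathcal F}$, they coincide. So $\tau'\tau=\operatorname{id}$, and likewise $\tau\tau'=\operatorname{id}$. ∎

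**Lemma 2.4.** *There are finite sets $V_p\subset A_p$, $p\in S_0$, such that $V_p$ is $\frac\pi2$-dense in $\Gamma_p$ and $\tau_{[pq]}(V_p)=V_q$ for every $[pq]$.*

*Proof.* The isometry group of $A_p$ is finite. This is clear if $\Gamma_p$ is an arc. If $\Gamma_p$ is a circle, every isometry of $A_p$ extends to it. The subgroup of $O(2)$ preserving $A_p$ is closed and does not contain $SO(2)$, so it is finite.

Next, a triple in $A_p$ of maximal perimeter, with repetitions allowed, is $\frac\pi2$-dense in $\Gamma_p$. In an arc, the triple contains the two extreme points of $A_p$, and these are already $\frac\pi2$-dense. In a circle, suppose that the complement of the triple has a component of length $>\pi$, with ends $v_1,v_2$. The remaining arc is the unique geodesic $[v_1v_2]$, so the perimeter is $2|v_1v_2|$. The long component contains some $v\in A_p$, and the triple $v_1,v_2,v$ has larger perimeter, a contradiction.

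Fix $p_0\in S_0$ and a triple of maximal perimeter in $A_{p_0}$. Let $V_p$ be the union of its images under all isometries from $A_{p_0}$ onto $A_p$. By Lemma 2.3 and the two preceding paragraphs, these sets have the required properties. ∎

Put $k=\#V_p$ and $\hat S_0=S_0\times(0,\infty)$, and define
$$W=\overline{\{\gamma_v(t):\ p\in S_0,\ v\in V_p,\ t\ge0\}}\subset\mathcal F,\qquad W_a=W\cap\Pi^{-1}(a).$$

**Lemma 2.5.** (2.5.1) *The map $\Pi|_W:W\to\hat S$ is a submetry, and $W_{(p,t)}=\{\gamma_v(t):v\in V_p\}$ for $p\in S_0$.*

(2.5.2) *Let $a\in\hat S_0$ and $y\in W_a$. Then $\Pi$ maps a neighborhood of $y$ in $W$ isometrically onto a ball about $a$. Moreover, $T_yX$ is $\mathbb R^3\times\mathbb R$ or $\mathbb R^3\times[0,\infty)$, where $\mathbb R^3\times\{0\}=T_yW\cong T_a\hat S$.*

*Proof.* Let $p,q\in S_0$ and $v\in V_p$. By (2.1.2), $\gamma_{\tau_{[pq]}(v)}(t')$ is a partner of $\gamma_v(t)$ over $(q,t')$. Passing to limits, every point of $W$ has a partner in the finite set $\{\gamma_w(t'):w\in V_q\}$. Applied to a point of $W_{(q,t')}$, this shows that the finite set is the whole fiber. A second limit gives partners over all points of $\hat S$. This proves (2.5.1).

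Statement (2.5.2) follows from (1.3.2) and the splitting theorem. ∎

## 3. The Concavity of $d(\cdot,W)$

For $z\in X$ and $a\in\hat S$, put
$$g(z)=|zW|,\qquad e_a(z)=\sqrt{|zW_a|^2-g(z)^2}.$$
By (2.5.1), $|zW_a|$ is $1$-Lipschitz in $a$ as well as in $z$. So the function
$$D_a(z,z')=|zz'|^2-\bigl(g(z)-g(z')\bigr)^2-\bigl(e_a(z)+e_a(z')\bigr)^2$$
is continuous in $(a,z,z')$. We deduce concavity from the following lemma.

**Lemma 3.1.** *For any $a\in\hat S$ and any $z_1,\dots,z_{2k+1}\in X$, there are $i<j$ with $D_a(z_i,z_j)\le0$.*

*Proof of (0.4.1), assuming Lemma 3.1.* Let $x\in X\setminus W$, let $y\in W$ be nearest to $x$, and put $a=\Pi(y)$. Then $e_a(x)=0$.

We claim that $D_a(z,x)\le0$ for all $z$ near $x$. Otherwise, points with $D_a(z,x)>0$ accumulate at $x$. Choose such points $z_1,\dots,z_{2k+1}$ in turn, taking $z_j$ so close to $x$ that $D_a(z_i,z_j)>0$ for all $i<j$. This contradicts Lemma 3.1.

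Since $e_a(z)^2\le|yz|^2-g(z)^2$, the claim gives, for $z$ near $x$,
$$g(z)\le\frac{|yz|^2-|xz|^2+g(x)^2}{2g(x)},\tag{3.1}$$
with equality at $z=x$. (A support function of this kind underlies Perel'man's proof that the distance to the boundary is concave, [Per2].)

Along a unit-speed geodesic $z(s)$ with $z(0)=x$ we have $|xz(s)|^2=s^2$, so the right side of (3.1) is concave in $s$. Thus, on any geodesic in $X\setminus W$, the continuous function $g$ has a local linear upper support at every interior point. Hence it is concave. ∎

To prove Lemma 3.1, we fix $z$ and vary the fiber.

**Lemma 3.2.** *For $z\in X$, the function $\psi_z(p,t)=|zW_{(p,|t|)}|^2$ is $2$-concave on $S\times\mathbb R$.*

*Proof.* Let $\sigma(s)=(c(s),t(s))$ be a unit-speed geodesic. By continuity we may assume that $c$ lies in $S_0$: either the interior of $c$ is regular, or $c$ is constant and can be moved to a nearby regular point.

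Consider an interval on which $t(s)$ does not change sign. By (2.1.2), Lemma 2.4 and (2.5.1), the fibers of $W$ over $(c(s),|t(s)|)$ are traced out by $k$ unit-speed geodesics of $X$, one in each strip. There $\psi_z(\sigma(s))-s^2$ is a minimum of $k$ concave functions, and so is concave.

It remains to find a linear upper support where $t(s)$ changes sign. Say $t(s)=\lambda s$, and put $p=c(0)$ and $u=c'(0)\in T_pS$, so that $|u|^2+\lambda^2=1$. Write $\log_pz=(w_1,w_2)\in T_pS\times C(\Gamma_p)$. As $V_p$ is $\frac\pi2$-dense, some $v\in V_p$ has $\langle w_2,v\rangle\ge0$.

For both signs of $s$, the point $\operatorname{gexp}_p(su,|\lambda s|v)$ lies in $W_{(c(s),|\lambda s|)}$. By (1.1.2),
$$\psi_z(\sigma(s))\le|w_1-su|^2+|w_2|^2+\lambda^2s^2=\psi_z(\sigma(0))-2s\langle w_1,u\rangle+s^2 .$$
This is the required support. ∎

**Corollary 3.3.** *Let $z\in X$ and $a\in\hat S_0$, and let $y$ be a point of $W_a$ nearest to $z$. For any $[yz]$, write $\log_yz=(u,h)\in\mathbb R^3\times\mathbb R$ as in (2.5.2). Then $|u|\le e_a(z)$ and $|h|\ge g(z)$.*

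*Proof.* The sheet of $W$ through $y$ and the first variation formula give $d_a\psi_z\le-2\langle u,\cdot\rangle$. The space $S\times\mathbb R$ has no boundary, and $\inf\psi_z=g(z)^2$. So Lemmas 3.2 and 1.2 give $|u|\le e_a(z)$. The second inequality follows from
$$|u|^2+h^2=|zW_a|^2=e_a(z)^2+g(z)^2.\qquad∎$$

*Proof of Lemma 3.1.* The function $\min_{i<j}D_a(z_i,z_j)$ is continuous in $a$, so we may assume that $a\in\hat S_0$. For each $z_i$, choose $y_i\in W_a$ and $(u_i,h_i)$ as in Corollary 3.3. There are $k$ choices for $y_i$ and two for the sign of $h_i$. Hence $y_i=y_j$ and $h_ih_j\ge0$ for some $i<j$. By (1.1.2) and Corollary 3.3,
$$
\begin{aligned}
|z_iz_j|^2&\le|z_iW_a|^2+|z_jW_a|^2-2\langle u_i,u_j\rangle-2h_ih_j\\
&\le|z_iW_a|^2+|z_jW_a|^2+2e_a(z_i)e_a(z_j)-2g(z_i)g(z_j)\\
&=\bigl(g(z_i)-g(z_j)\bigr)^2+\bigl(e_a(z_i)+e_a(z_j)\bigr)^2 .\qquad∎
\end{aligned}
$$

## 4. Proof of (0.4.2)

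Fix $x\in X\setminus W$. Let $U$ be the component of $X\setminus W$ containing $x$, and let $Y$ be the completion of $U$ in its length metric. The inclusion of $U$ extends to a $1$-Lipschitz map $\iota:Y\to X$. Put $N=\iota^{-1}(W)$ and $N_a=\iota^{-1}(W_a)$.

**Lemma 4.1.** (4.1.1) *$Y\in\operatorname{Alex}(0)$, and $g\circ\iota$ is concave on $Y$.*

(4.1.2) *The map $\Pi\circ\iota:N\to\hat S$ is a submetry with finite fibers.*

*Proof of (0.4.2), assuming Lemma 4.1.* Let $T=g(x)$. A shortest geodesic from $x$ to $W$ determines a point $z_0\in N$ with $|xz_0|=T$ in $Y$. Put
$$Z=\{z\in N:\ b(\iota(z))=b(\iota(z_0))\},\qquad P=\pi\circ\iota|_Z .$$
By (4.1.2), $P:Z\to S$ is a submetry with finite fibers. The set $Z$ is closed and lies within $\operatorname{diam}S$ of one fiber, so it is compact. By (1.3.2), $P$ is a generic cover.

Let $\Psi_t$ be the gradient flow of $g\circ\iota$ on $Y$, and put $H_t=\iota\circ\Psi_t|_Z$. Since $g\circ\iota$ vanishes on $Z$, (1.1.1) shows that $H$ is $1$-Lipschitz on $Z\times[0,T]$. It also gives
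$$|\Psi_T(z_0)\,x|^2\le T^2+2T(0-T)+T^2=0 .$$
Thus $x=H_T(z_0)$. ∎

*Proof of (4.1.1).* For $0<\epsilon<g(x)$, let $U_\epsilon$ be the path component of $\{g\ge\epsilon\}$ containing $x$, with its length metric $d_\epsilon$. A geodesic of length $<\epsilon$ with ends in $\{g\ge\epsilon\}$ misses $W$. By (0.4.1), it stays in $\{g\ge\epsilon\}$. So $d_\epsilon$ is complete and locally equal to the metric of $X$. By globalization, it satisfies the four-point comparison for curvature $\ge0$.

Every path in $U$ lies in some $U_\epsilon$, so $d_\epsilon$ decreases to the length metric of $U$ as $\epsilon\to0$. The comparison therefore passes to $U$, and then to the complete length space $Y$. Near $x$, the space $Y$ is isometric to $X$. Hence it has dimension $4$, and in particular it is proper.

By (0.4.1), $g$ is concave along $d_\epsilon$-geodesics. Taking limits, any two points of $Y$ are joined by some geodesic along which $g\circ\iota$ is concave. A proper subsegment of a geodesic is the only geodesic between its ends. So $g\circ\iota$ is concave along every geodesic. ∎

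*Proof of (4.1.2).* Fix $a\in\hat S_0$. Let $z\in U$, let $y\in W_a$ be nearest to $z$, and take a geodesic $[yz]$ in $X$. By Corollary 3.3, its direction at $y$ is not in $T_yW$.

This geodesic meets $W$ only at $y$. Indeed, suppose that it contains another point $y'\in W$. Then $|y'y|=|y'W_a|=|\Pi(y')a|$ by (2.5.1), so the segment $[yy']$ is a $\Pi$-lift of a geodesic from $a$. By (1.3.1) and (2.5.2), it starts inside the sheet of $W$ through $y$, a contradiction.

Thus $[yz]\setminus\{y\}$ lies in $U$. In $Y$ it ends at a point of $N_a$ whose distance from $z$ is $|zW_a|$. Let $N'_a$ be the set of all points obtained in this way, for all choices of $z$, $y$ and $[yz]$.

We claim that $\#N'_a\le2k$. Let $\sigma,\sigma'$ be two such geodesics from the same $y$, with directions on the same side of $T_yW$. The straight segment between these directions has positive distance from $T_yW$. By (2.5.2), after rescaling by $1/s$ at $y$, the pair $(X,W)$ converges to $(T_yX,T_yW)$ as $s\to0$. Approximating a fine subdivision of the segment, we obtain a broken geodesic of length $O(s)$ in $X\setminus W$ from $\sigma(s)$ to $\sigma'(s)$. So $\sigma$ and $\sigma'$ determine the same point of $Y$, which proves the claim.

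We have shown that $|zN'_a|=|\iota(z)W_a|$ for $z\in U$. By continuity this holds for all $z\in Y$. Taking $z\in N_a$ gives $N_a=N_a'$. Taking $z\in N$ and using (2.5.1) gives
$$|zN_a|=|\Pi(\iota(z))\,a| .$$
So every point of $N$ has a partner over every $a\in\hat S_0$. As $Y$ is proper and $N$ is closed, partners exist over all of $\hat S$. By (1.3.2), every fiber has at most $2k$ points. ∎

## 5. Proof of Theorem 0.5 and Theorem A

*Proof of (A1), assuming Theorem 0.5.* If $S$ is a point, there is nothing to prove.

Suppose that $\dim S=1$. By Remark 1.5, we may replace the circle $S$ by its universal cover, which is a line in the corresponding cover of $X$. Then $X=\mathbb R\times X'$ and $S=\mathbb R\times\{o'\}$. For all $r\in\mathbb R$,
$$|\pi(s,x')-r|\le\sqrt{(s-r)^2+|o'x'|^2}.$$
Letting $r\to\pm\infty$ gives $\pi(s,x')=s$, which is a submetry.

Suppose that $\dim S=3$. For $p\in S_0$, the space $\Gamma_p$ is one point or two points at distance $\pi$. So $A_p=\Gamma_p$ by (2.1.1). Then $\mathcal F=X$ by Lemma 2.2, and (2.1.2) applies.

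Finally, suppose that $\dim S=2$. By Remark 1.5, we may pass to a double cover and assume that $S$ is orientable. Given $x\in X$ and $q\in S$, we need a partner of $x$ over $q$. If $x\in\mathcal F$, it is provided by (2.1.2).

Otherwise take $P$ and $H$ from (0.4.2), with $x=H_T(z)$. Theorem 0.5, applied to $\Phi=\pi\circ H$, gives $\pi\circ H_T=P$. Let $z'\in Z$ be a partner of $z$ over $q$, and put $x'=H_T(z')$. Then $\pi(x')=q$ and
$$|xx'|\le|zz'|=|\pi(x)q|\le|xx'| .\qquad∎$$

*Proof of (A2).* Let $O$ be a non-empty open set of curvature $\ge\kappa>0$, and suppose that $S$ is not a point. By (A1), a $\pi$-lift $\sigma$ of some non-constant geodesic of $S$ starts in $O$. Since $\Pi$ is $1$-Lipschitz, $b$ is constant on $\sigma$. Choose an interior point $x\in O$ of $\sigma$ and a $b$-ray $\gamma$ from $x$.

For $y\in\sigma$, the function $|y\gamma(t)|^2-t^2$ is concave on $[0,\infty)$. It is non-negative, because $|y\gamma(t)|\ge b(\gamma(t))-b(y)=t$. Hence it is non-decreasing, and
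$$|y\gamma(t)|^2\ge|xy|^2+t^2 .$$
One of the two halves of $\sigma$ makes an angle $\le\frac\pi2$ with $\gamma$ at $x$. Take $y\neq x$ on that half and close to $x$, and take $t>0$ small. Hinge comparison with the sphere of curvature $\kappa$ gives $|y\gamma(t)|^2<|xy|^2+t^2$, a contradiction. ∎

It remains to prove Theorem 0.5. By [OS], $S_0$ lies in an open subset of $S$ covered by bi-Lipschitz charts. In these charts the distance is given to first order, at almost every point, by a Riemannian metric whose area is the Hausdorff measure. So Rademacher's theorem and the area formula ([Fe]) apply.

*Proof of Theorem 0.5.* Orient $S$. Choose an open set $G\supset S_0$ that is covered by such charts and over which $P$ is an $l$-sheeted locally isometric covering. Then $Z_G=P^{-1}(G)$ is an oriented surface of area $l\cdot\operatorname{area}(S)$. It is dense in $Z$, because $P$ is a submetry.

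The set $Z\setminus Z_G$ is countable. Hence
$$C=\Phi\bigl((Z\setminus Z_G)\times[0,T]\bigr)$$
is a countable union of Lipschitz curves, and it has area zero. Let $q\in G\setminus C$. The projection $K$ of $\Phi^{-1}(q)$ to $Z$ is a compact subset of $Z_G$, and
$$\Phi_t:(Z_G,Z_G\setminus K)\to(S,S\setminus\{q\})$$
is a homotopy of maps of pairs. So the degree of $\Phi_t|_{Z_G}$ over $q$ does not depend on $t$ ([Do, VIII.4]). At $t=0$ it equals $l$.

Let $J(z,t)$ be the absolute value of the Jacobian of $\Phi_t$ at $z\in Z_G$. We set $J=0$ wherever the differential or the Riemannian metrics are undefined. Fix $t$. For almost every $q$, the set $\Phi_t^{-1}(q)$ is finite and consists of points at which $\Phi_t$ has an invertible differential. Each such point contributes $\pm1$ to the degree, so there are at least $l$ of them. By the area formula,
$$\int_{Z_G}J(z,t)\,dz=\int_S\#\Phi_t^{-1}(q)\,dq\ge l\cdot\operatorname{area}(S)=\operatorname{area}(Z_G).\tag{5.1}$$

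At almost every point where $J>0$, we can write $d\Phi=(L,w)$ in orthonormal frames, with $L=d\Phi_t$ and $w=\partial_t\Phi$. Since $\Phi$ is $1$-Lipschitz, $LL^{\mathsf T}+ww^{\mathsf T}\le I$. Therefore
$$J^2=\det(LL^{\mathsf T})\le\det(I-ww^{\mathsf T})=1-|w|^2 .\tag{5.2}$$

Together, (5.1) and (5.2) force $J=1$ and $w=0$ almost everywhere on $Z_G\times[0,T]$. By Fubini's theorem, the Lipschitz curve $t\mapsto\Phi(z,t)$ is constant for almost every $z\in Z_G$. These points are dense in $Z$, so $\Phi_t=P$ for all $t$. ∎

**Remark 5.1.** Codimension two is used in Lemma 2.4 and (2.5.2), and the degree argument uses that $S$ is a manifold. The proof therefore does not settle Conjecture 0.2 in higher dimensions.
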